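\documentclass[reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb,mathtools,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Instantaneous blow-up for the Obukhov model]
{A short proof of instantaneous blow-up for the Obukhov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheskidov, Dai and Palasek (arXiv:2609.26790) recently proved that the viscous
Obukhov dyadic model has solutions which start from zero and blow up
instantaneously, in each of the energy-subcritical, critical and supercritical
regimes. We give a short, self-contained proof of all three theorems and of
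their inviscid counterpart. It rests on one inequality, obtained by
differentiating the energy flux through a single shell. The conclusions also
improve: no separation of the shells is needed, and the upper and lower bounds
on the blow-up rates match.
\end{abstract}

\maketitle

\begingroup
\setlength{\parskip}{0pt}
\tableofcontents
\endgroup

\section{Introduction}

A weak solution of the incompressible Navier--Stokes equations
\[
\partial_tu-\nu\Delta u+\operatorname{div}(u\otimes u)+\nabla p=0,
\qquad \operatorname{div}u=0
\]
on $\mathbb T^d$ can be smooth up to a time $T_*$, smooth after $T_*$, and yet
unbounded as $t\to T_*+$. This \emph{instantaneous blow-up} was discovered by
Cheskidov, Dai and Palasek \cite{CDP25}, and is driven by energy arriving from
infinite frequency. In \cite{CDP26} the same authors isolated the mechanism in
the Obukhov model
\begin{equation}\label{O}
X_k'=-\nu N_k^2X_k+N_k^\alpha X_{k+1}^2-N_{k-1}^\alpha X_{k-1}X_k,
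\qquad k\geq1,\qquad X_0=0.
\end{equation}
The aim of this note is to give a simpler proof of their instantaneous blow-up
theorems for \eqref{O}.

Here $N_k=\lambda^k$ with an arbitrary ratio $\lambda>1$, the exponent
$\alpha>0$ measures intermittency, and $\nu\geq0$ is the viscosity. A
\emph{solution} is a sequence of functions $X_k\in C^1([0,\infty))$ satisfying
\eqref{O}. We use the norms
\[
\|X\|_{H^s}^2=\sum_{k\geq1}N_k^{2s}X_k^2,
\qquad
\|X\|_{B^s_{2,\infty}}=\sup_{k\geq1}N_k^s|X_k|.
\]
For $\nu>0$ the scaling-critical exponent is $s=\alpha-2$, so the energy space
$\ell^2=H^0$ is critical when $\alpha=2$. Constants implicit in $\lesssim$ and
$\approx$ depend only on $\alpha,\lambda,\nu$ and on any subscripts shown.

The inviscid Obukhov model was studied by Kiselev and Zlato\v s \cite{KZ05},
who proved global regularity in $H^s$ for $s>\alpha$. For viscous Obukhov
models, Palasek obtained non-unique Leray--Hopf solutions \cite{Pal24} and,
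with a force and super-exponential frequencies, finite-time blow-up
\cite{Pal26}. In the related inviscid Desnyansky--Novikov (DN) model, solutions
gaining energy from infinite frequency go back to Barbato, Flandoli and
Morandin \cite{BFM11}. Further background can be found in the survey
\cite{CDF23}.

\subsection{Instantaneous blow-up and its rate}

We state the viscous results in order of increasing intermittency. In each of
them, $t_0$ denotes some positive time.

\begin{theorem}[Energy-subcritical case]\label{th:sub}
Let $\nu>0$ and $0<\alpha<2$. Then \eqref{O} has a non-negative solution with
$X(0)=0$,
\[
X\in L^\infty\big((0,\infty);B^{\alpha-2}_{2,\infty}\big)
\cap\bigcap_{s<\alpha-2}C([0,\infty);H^s)
\cap\bigcap_{r\in\mathbb R}C((0,\infty);H^r),
\]
and, for every $r>\alpha-2$,
\[
\|X(t)\|_{H^r}\approx_r t^{-\frac{r-\alpha+2}{2}},\qquad 0<t\leq t_0.
\]
\end{theorem}

\begin{theorem}[Energy-critical case]\label{th:crit}
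Let $\nu>0$ and $\alpha=2$. Then \eqref{O} has a non-negative solution with
$X(0)=0$,
\begin{equation}\label{class}
X\in\bigcap_{s<0}C([0,\infty);H^s)\cap\bigcap_{r\in\mathbb R}C((0,\infty);H^r),
\end{equation}
and
\[
\|X(t)\|_{\ell^2}\approx1+\log\frac{t_0}{t},\qquad 0<t\leq t_0.
\]
\end{theorem}

\begin{theorem}[Energy-supercritical case]\label{th:super}
Let $\nu>0$ and $\alpha>2$. Then \eqref{O} has a non-negative solution in the
class \eqref{class} with $X(0)=0$ and $\lim_{t\to0+}\|X(t)\|_{\ell^2}=1$.
For $|s|<\alpha$ it satisfies
\begin{equation}\label{rate}
\|X(t)\|_{H^s}\approx_s t^{-s/\alpha},\qquad 0<t\leq t_0,
\end{equation}
and the lower bound holds for every $s\in\mathbb R$.
\end{theorem}

Since zero is also a solution, uniqueness fails in each of these classes.

\begin{remark}
These statements contain Theorems 1.1, 1.3 and 1.4 of \cite{CDP26},
respectively. The differences are as follows.
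\begin{itemize}
\item[(i)] The subcritical theorem there assumes $\alpha\geq1$ and
$\lambda^{2-\alpha}>2$, and gives the lower bound along a sequence of times.
\item[(ii)] The critical theorem there gives continuity at $t=0$ in $H^s$ for
$s<-\sigma$, where $\lambda^\sigma\geq2$, and the lower bound
$c(1+\log(t_0/t))^{1/3}$.
\item[(iii)] The supercritical theorem there gives \eqref{rate} for
$0<s<\alpha$, with a loss of $t^{-\varepsilon}$ in the upper bound.
\end{itemize}
A finite-time blow-up theorem for a different, mixed model is announced in
\cite{CDP26}, with its proof deferred to a companion paper. We do not treat
that model.
\end{remark}

Our basic estimate does not need viscosity, so we also recover Theorem 1.7 and
Corollary 1.8 of \cite{CDP26}, again with two-sided rates.

\begin{theorem}[Inviscid case]\label{th:inv}
Let $\nu=0$ and $\alpha>0$. Then \eqref{O} has a non-negative solution
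\[
X\in\bigcap_{s<0}C([0,\infty);H^s)\cap\bigcap_{s<\alpha}C((0,\infty);H^s)
\]
with $X(0)=0$ and $\|X(t)\|_{\ell^2}=1$ for all $t>0$. It satisfies
\eqref{rate} for $|s|<\alpha$, with $t_0=1$.
\end{theorem}

\begin{corollary}[Inviscid blow-up in finite time]\label{cor:inv}
Let $\nu=0$, $\alpha>0$ and $T>0$. Then \eqref{O} has a non-positive solution
\[
Y\in\bigcap_{s<0}C([0,\infty);H^s)\cap\bigcap_{s<\alpha}C([0,T);H^s)
\]
with $\|Y(t)\|_{\ell^2}=1$ for $t<T$ and $Y(t)=0$ for $t\geq T$. For
$|s|<\alpha$ one has $\|Y(t)\|_{H^s}\approx_s(T-t)^{-s/\alpha}$ as $t\to T-$.
\end{corollary}

\subsection{Energy flux and loss of amplitude}

The proofs in \cite{CDP26} start from a Lyapunov function in the spirit of
\cite{Che08}. It is a squared $H^q$ norm, $q<\alpha$, corrected by a small
cross term, and its decay comes from absorbing several cubic sums into one
another. For $\alpha\leq2$ this is supplemented by a shell-to-shell transfer
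lemma, a barrier argument and bounds on transfer times. The case $\alpha=2$
needs a further argument for the blow-up of the energy. (A second construction
is outlined in \cite[Section 3]{CDP26}, with the corrector step omitted.)

We replace these steps by the following. The energy flux from shell $k+1$ into
shell $k$ is a multiple of $X_kX_{k+1}^2$. Differentiating this one product
bounds $\int X_{k+1}^4\,dt$, and that gives the endpoint smoothing estimate
\[
X_k(t)\lesssim\frac{1+X_1(1)}{N_k^\alpha t},\qquad 0<t\leq1,
\]
whatever the initial energy. Its use is easy to describe informally. A pulse of
amplitude $a$ stays in shell $k$ for a time of order $(N_k^\alpha a)^{-1}$.
During that time viscosity reduces its amplitude by about $\nu N_k^{2-\alpha}$,
\emph{independently of $a$}. So a pulse which reaches the first shell with size
one should have, in shell $k$, the size
\begin{equation}\label{G}
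G_k:=\sum_{j=1}^kN_j^{2-\alpha}\approx
\begin{cases}
N_k^{2-\alpha},&\alpha<2,\\
k,&\alpha=2,\\
1,&\alpha>2.
\end{cases}
\end{equation}
Proposition~\ref{p:loss} makes this rigorous, and the three viscous theorems
correspond to the three lines of \eqref{G}.

Several ingredients are borrowed. From \cite{CDP26} we keep the Galerkin
solutions with all their initial energy in the top shell, the idea of choosing
that energy by shooting when $\alpha\leq2$, the bound $X_k\leq N_k^\alpha t$
behind the lower bound in \eqref{rate}, and the time reversal in
Corollary~\ref{cor:inv}. Preservation of sign and of finite support, and the
identity for the tail energies, appear for $\nu=0$ in \cite{KZ05}.
Differentiating a product of neighboring modes to produce a coercive term is
the idea behind the cross terms in \cite{Che08,CDP26}. For the DN model, the
time spent in a shell is bounded through the energy flux in \cite{KZ05} and by
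Barbato and Morandin \cite{BM13}, whose bound on $\int X_k^3\,dt$ is a relative
of Lemma~\ref{l:flux}. Closing an estimate on a time-weighted supremum, as in
Lemma~\ref{l:smooth}, is a standard device for parabolic equations. No result
from these papers is assumed below.

\textbf{Organization of the paper.} Section~\ref{s:viscous} establishes the a
priori estimates and then deduces Theorems~\ref{th:super}, \ref{th:sub} and
\ref{th:crit}. The inviscid statements are proved in Section~\ref{s:inviscid}.

\section{Galerkin approximation and a flux inequality}\label{s:viscous}

Given $K\geq1$ and $F\geq0$, the \emph{Galerkin solution} is the solution of the
first $K$ equations of \eqref{O} with
\[
X_k(0)=F\delta_{k,K},\qquad X_k\equiv0\quad\text{for }k>K.
\]
It satisfies the remaining equations trivially. Each equation has the form
$X_k'+f(t)X_k=g(t)$ with $g\geq0$, so $X_k\geq0$. Define the tail energies
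$E_k=\sum_{j\geq k}X_j^2$ for $k\geq0$, and note that $E_0=E_1$. Multiplying
\eqref{O} by $2X_k$ and summing, we find
\begin{equation}\label{tail}
E_k'=-2\nu\sum_{j\geq k}N_j^2X_j^2-2N_{k-1}^\alpha X_{k-1}X_k^2
\leq-2\nu N_k^2E_k,\qquad k\geq1.
\end{equation}
Thus every $E_k$ is non-increasing, $0\leq X_k\leq F$, and the solution is
global.

\begin{lemma}[Flux inequality]\label{l:flux}
Let $\nu\geq0$. Every Galerkin solution satisfies
\[
N_k^\alpha\int_s^tX_{k+1}^4\,d\tau\leq3E_{k-1}(s)^{3/2},
\qquad k\geq1,\quad 0\leq s\leq t.
\]
\end{lemma}

\begin{proof}
Put $M=E_{k-1}(s)^{1/2}$, so that $X_{k-1},X_k,X_{k+1}\leq M$ on $[s,t]$. We
use \eqref{O}, drop the non-negative term containing $X_{k+2}$, and then apply
the identity in \eqref{tail}:
\begin{align*}
(X_kX_{k+1}^2)'
&\geq N_k^\alpha X_{k+1}^4
-\big(\nu N_k^2+2\nu N_{k+1}^2+N_{k-1}^\alpha X_{k-1}+2N_k^\alpha X_k\big)
X_kX_{k+1}^2\\
&\geq N_k^\alpha X_{k+1}^4-3M\big(\nu N_{k+1}^2+N_k^\alpha X_k\big)X_{k+1}^2\\
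&\geq N_k^\alpha X_{k+1}^4+\tfrac32ME_{k+1}'.
\end{align*}
Integrate over $[s,t]$, using $0\leq X_kX_{k+1}^2\leq M^3$ and
$0\leq E_{k+1}\leq M^2$.
\end{proof}

The lemma bounds a quartic quantity by a cubic one. This gain of one power
removes the dependence on $F$.

\begin{lemma}[Smoothing]\label{l:smooth}
Let $\nu\geq0$, let $X$ be a Galerkin solution, and put $B=1+X_1(1)$. Then, for
all $k\geq1$,
\begin{equation}\label{smooth}
E_k(t)^{1/2}\lesssim\frac{B}{N_k^\alpha t},\qquad 0<t\leq1.
\end{equation}
If $\nu>0$, then also
\begin{equation}\label{gauss}
X_k(t)\lesssim\frac{B}{N_k^\alpha t}\,e^{-\nu N_k^2t/4},\qquad t>0.
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
S=\sup_{k\geq0}\ \sup_{0<t\leq1}\ tN_k^\alpha E_k(t)^{1/2},
\]
which is finite because $E_k=0$ for $k>K$. Fix $t\in(0,1]$. For $j\geq2$,
Lemma~\ref{l:flux} gives
$\int_{t/2}^tX_j^4\,d\tau\lesssim S^3t^{-3}N_j^{-4\alpha}$. Hence, for
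$k\geq2$, monotonicity of $E_k$ and the triangle inequality yield
\[
(t/2)^{1/2}E_k(t)\leq\|E_k\|_{L^2(t/2,t)}
\leq\sum_{j\geq k}\|X_j^2\|_{L^2(t/2,t)}
\lesssim S^{3/2}t^{-3/2}N_k^{-2\alpha}.
\]
That is, $tN_k^\alpha E_k(t)^{1/2}\lesssim S^{3/4}$ for $k\geq2$. For $k=0,1$ we
use $E_k^{1/2}\leq X_1+E_2^{1/2}$. Since $X_1'\geq-\nu N_1^2X_1$, we have
$X_1(t)\leq e^{\nu N_1^2}X_1(1)$. Altogether
\[
S\lesssim X_1(1)+S^{3/4},
\]
and Young's inequality gives $S\lesssim B$, which is \eqref{smooth}.

Now let $\nu>0$ and $t>0$, and put $s=\min\{t/2,1\}$. By \eqref{tail} and
\eqref{smooth},
\[
X_k(t)\leq e^{-\nu N_k^2t/2}E_k(s)^{1/2}
\lesssim\frac{B(2+t)}{N_k^\alpha t}\,e^{-\nu N_k^2t/2}.
\]
This implies \eqref{gauss}, because $2+t\lesssim e^{\nu N_k^2t/4}$.
\end{proof}

For the rest of this section $\nu>0$. We measure the amplitude of the cascade
at shell $k$ by the energy that is ever dissipated in the first $k$ shells:
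\begin{equation}\label{a}
a_k=\Big(2\nu\sum_{j=1}^kN_j^2\int_0^\infty X_j^2\,dt\Big)^{1/2},
\qquad a_0=0.
\end{equation}
By \eqref{tail} with $k=1$, a Galerkin solution tends to zero as $t\to\infty$,
and
\begin{equation}\label{energy}
\|X(t)\|_{\ell^2}^2=2\nu\int_t^\infty\|X\|_{H^1}^2\,d\tau.
\end{equation}
In particular, $a_k=F$ for $k\geq K$.

\begin{proposition}[Loss of amplitude per shell]\label{p:loss}
Every Galerkin solution satisfies
\begin{align}
X_1(t)^2+\dots+X_k(t)^2&\leq a_k^2,&&k\geq1,\ t\geq0,\label{head}\\
0\leq a_k-a_{k-1}&\lesssim BN_k^{2-\alpha},&&k\geq1,\label{up}\\
a_k^2-a_{k-1}^2&\geq\nu N_k^{2-\alpha}a_{k-1},&&2\leq k\leq K.\label{low}
\end{align}
\end{proposition}

\begin{proof}
For $k\geq K$, \eqref{head} says that $E_1\leq F^2$. For $k<K$, integrating
$(E_1-E_{k+1})'$ gives
\begin{equation}\label{balance}
\sum_{j=1}^kX_j(t)^2+2\nu\sum_{j=1}^kN_j^2\int_0^tX_j^2\,d\tau
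=2N_k^\alpha\int_0^tX_kX_{k+1}^2\,d\tau.
\end{equation}
The right side is non-decreasing in $t$, and the left side tends to $a_k^2$ as
$t\to\infty$. This proves \eqref{head}.

By \eqref{head} and \eqref{gauss}, $X_k(t)\leq\min\{a_k,L/t\}$ with
$L\approx BN_k^{-\alpha}$. The square of this minimum has integral $2a_kL$ over
$(0,\infty)$. Therefore
\[
a_k(a_k-a_{k-1})\leq a_k^2-a_{k-1}^2=2\nu N_k^2\int_0^\infty X_k^2\,dt
\lesssim BN_k^{2-\alpha}a_k,
\]
which gives \eqref{up}. Finally, for $2\leq k\leq K$, use \eqref{balance} with
index $k-1$, let $t\to\infty$, and apply \eqref{head}:
\[
a_{k-1}^2=2N_{k-1}^\alpha\int_0^\infty X_{k-1}X_k^2\,dt
\leq2N_k^\alpha a_{k-1}\int_0^\infty X_k^2\,dt
=\frac{a_{k-1}(a_k^2-a_{k-1}^2)}{\nu N_k^{2-\alpha}}.
\]
This gives \eqref{low}. (If the factor to be cancelled, $a_k$ or $a_{k-1}$,
vanishes, the corresponding claim is trivial.)
\end{proof}

One passage to the limit serves all three cases.

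\begin{lemma}\label{l:limit}
For each $K$, let $X^K$ be a Galerkin solution with $K$ shells such that
$X_1^K(1)\leq1$, and let $a_k^K$ be its amplitudes \eqref{a}. Along a
subsequence, every component of $X^K$ converges locally uniformly on
$[0,\infty)$. The limit $X$ is a non-negative solution of \eqref{O} with
$X(0)=0$, and its amplitudes are $a_k=\lim a_k^K$. It satisfies \eqref{gauss}
with $B=2$, \eqref{energy} for $t>0$, \eqref{head}, \eqref{low} for all
$k\geq2$, and
\begin{equation}\label{size}
X_k(t)\leq a_k\lesssim G_k,\qquad t\geq0.
\end{equation}
Moreover, $X\in C((0,\infty);H^r)$ for all $r\in\mathbb R$, and
$X\in C([0,\infty);H^s)$ for all $s<\min\{0,\alpha-2\}$.
\end{lemma}

\begin{proof}
By \eqref{head} and \eqref{up}, the solutions $X^K$ satisfy \eqref{size}
uniformly in $K$. By \eqref{O}, each $(X_k^K)'$ is then bounded uniformly in
$K$ and $t$. The Arzel\`a--Ascoli theorem and a diagonal argument give the
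subsequence, and the integral form of \eqref{O} passes to the limit. We have
$X(0)=0$ because $X_k^K(0)=0$ for $K>k$.

The uniform bounds \eqref{gauss} and \eqref{size} allow dominated convergence
in \eqref{a}, and on both sides of \eqref{energy} for $t>0$. So all the listed
relations hold for $X$. Finally, each $X_k$ is continuous, and the series
$\sum_kN_k^{2s}X_k(t)^2$ converges uniformly on $[\delta,\infty)$ for all
$s\in\mathbb R$ and $\delta>0$, by \eqref{gauss}. It converges uniformly on
$[0,\infty)$ for $s<\min\{0,\alpha-2\}$, by \eqref{size} and \eqref{G}. The
continuity statements follow.
\end{proof}

The Sobolev rates will be read off from the following fact about sequences
concentrated near one frequency.

\begin{lemma}\label{l:local}
Let $p,q,b,N,C>0$, and suppose that
\[
|x_k|\leq Cb\min\{(N_k/N)^p,(N/N_k)^q\}\quad(k\geq1),
\qquad \|x\|_{\ell^2}\geq b/C.
\]
Then $\|x\|_{H^s}\lesssim_{s,p,q,C}bN^s$ for $-p<s<q$, and
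$\|x\|_{H^s}\gtrsim_{s,p,q,C}bN^s$ for all $s\in\mathbb R$.
\end{lemma}

\begin{proof}
The upper bound follows by summing two geometric series. In the same way, for
$R=R(\lambda,p,q,C)$ large, the shells with $N_k/N\notin[R^{-1},R]$ contribute
at most $b^2/(2C^2)$ to $\|x\|_{\ell^2}^2$. The other shells then contribute at
least $b^2/(2C^2)$, and on them $N_k^s\geq R^{-|s|}N^s$.
\end{proof}

\subsection{The energy-supercritical case}

For $\alpha>2$ the losses in \eqref{up} are summable.

\begin{proof}[Proof of Theorem~\ref{th:super}]
Take $F=1$ for every $K$. Then $X_k^K\leq1$, so Lemma~\ref{l:limit} gives a
solution in the class \eqref{class} with $X(0)=0$ and $0\leq X_k\leq1$. Since
$a_K^K=1$, summing \eqref{up} yields
\[
0\leq1-a_k^K\lesssim\sum_{j>k}N_j^{2-\alpha},\qquad k\leq K.
\]
Letting $K\to\infty$ and then $k\to\infty$, we get $a_k\to1$. By
\eqref{energy},
\[
\lim_{t\to0+}\|X(t)\|_{\ell^2}^2=2\nu\int_0^\infty\|X\|_{H^1}^2\,dt
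=\lim_{k\to\infty}a_k^2=1.
\]
Next, $X_k'\leq N_k^\alpha X_{k+1}^2\leq N_k^\alpha$ and $X_k(0)=0$. Together
with \eqref{gauss}, this gives
\begin{equation}\label{pulse}
X_k(t)\lesssim\min\{N_k^\alpha t,(N_k^\alpha t)^{-1}\}.
\end{equation}
Choose $t_0$ so that $\|X(t)\|_{\ell^2}\geq1/2$ on $(0,t_0]$. The rates follow
from Lemma~\ref{l:local} with $b=1$, $N=t^{-1/\alpha}$ and $p=q=\alpha$.
\end{proof}

\subsection{The energy-subcritical case}

For $\alpha\leq2$ we normalize the first shell instead of the initial energy.

\begin{proposition}\label{p:shoot}
Let $0<\alpha\leq2$ and $t_0=(4\nu\lambda^2)^{-1}$. For $0<t\leq t_0$, let
$n(t)\geq1$ be the largest integer $n$ with $4\nu N_n^2t\leq1$. The solutions
$X^K$ in Lemma~\ref{l:limit} can be chosen so that the limit satisfies
\[
\|X(t)\|_{\ell^2}\approx G_{n(t)},\qquad 0<t\leq t_0.
\]
\end{proposition}

\begin{proof}
Fix $K$. The value $X_1^K(1)$ depends continuously on $F$ and vanishes for
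$F=0$. It tends to infinity with $F$, because \eqref{up} gives
\[
F=a_K^K\lesssim\big(1+X_1^K(1)\big)G_K.
\]
Hence we can choose $F$ so that $X_1^K(1)=1$. The limit $X$ from
Lemma~\ref{l:limit} then has $a_1\geq X_1(1)=1$.

We claim that $a_k\geq\varepsilon G_k$ for all $k$, where
$\varepsilon=\min\{1/G_1,\nu/(2+\lambda^2)\}$. This holds for $k=1$. For
$k\geq2$ we have $N_k^{2-\alpha}\leq\lambda^2G_{k-1}$, and so
$G_k^2\leq G_{k-1}^2+(2+\lambda^2)N_k^{2-\alpha}G_{k-1}$. If the claim holds
for $k-1$, then \eqref{low} gives
\[
a_k^2\geq\varepsilon^2G_{k-1}^2+\varepsilon\nu N_k^{2-\alpha}G_{k-1}
\geq\varepsilon^2G_k^2,
\]
which completes the induction.

Now let $n=n(t)$, so that $N_n\approx t^{-1/2}$. By \eqref{energy}, \eqref{a}
and \eqref{head},
\[
\|X(t)\|_{\ell^2}^2\geq a_n^2-2\nu\sum_{j=1}^nN_j^2\int_0^tX_j^2\,d\tau
\geq(1-2\nu N_n^2t)\,a_n^2\geq\tfrac12\varepsilon^2G_n^2.
\]
In the other direction, \eqref{head}, \eqref{size} and \eqref{gauss} give
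\[
\|X(t)\|_{\ell^2}^2\leq a_n^2+\sum_{k>n}X_k(t)^2
\lesssim G_n^2+(N_n^\alpha t)^{-2}\lesssim G_n^2,
\]
since $(N_n^\alpha t)^{-1}\approx N_n^{2-\alpha}\leq G_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
Let $X$ be the solution from Proposition~\ref{p:shoot}, and put
$\beta=2-\alpha>0$. Lemma~\ref{l:limit} gives $X(0)=0$, the continuity
statements, and $X_k\lesssim G_k\approx N_k^\beta$, which is the bound in
$B^{\alpha-2}_{2,\infty}$.

For $0<t\leq t_0$, put $N=t^{-1/2}$ and $b=N^\beta$. Then
$\|X(t)\|_{\ell^2}\approx b$ and $X_k(t)\lesssim b(N_k/N)^\beta$. By
\eqref{gauss}, for every $q\geq\alpha$,
\[
X_k(t)\lesssim b\,(N/N_k)^\alpha e^{-\nu(N_k/N)^2/4}\lesssim_q b\,(N/N_k)^q.
\]
Given $r>-\beta$, Lemma~\ref{l:local} with $p=\beta$ and $q>\max\{r,\alpha\}$
yields $\|X(t)\|_{H^r}\approx_rN^{r+\beta}=t^{-(r-\alpha+2)/2}$.
\end{proof}

\subsection{The energy-critical case}

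The same proposition covers $\alpha=2$.

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Let $X$ be the solution from Proposition~\ref{p:shoot}. By
Lemma~\ref{l:limit}, it belongs to the class \eqref{class} and $X(0)=0$. Since
$G_k=k$, for $0<t\leq t_0$ we have
\[
\|X(t)\|_{\ell^2}\approx n(t)
=1+\Big\lfloor\frac{\log(t_0/t)}{2\log\lambda}\Big\rfloor
\approx1+\log\frac{t_0}{t}.\qedhere
\]
\end{proof}

\section{Inviscid blow-up}\label{s:inviscid}

Let $\nu=0$. The Galerkin solutions now conserve energy, and \eqref{smooth}
keeps this energy from being lost in the limit.

\begin{proof}[Proof of Theorem~\ref{th:inv}]
Take $F=1$ for every $K$, so that $\|X^K(t)\|_{\ell^2}=1$ by \eqref{tail}. Each
component and its derivative are bounded uniformly in $K$. As in
Lemma~\ref{l:limit}, a subsequence converges componentwise, locally uniformly
in time, to a solution $X$ with $X(0)=0$ and $0\leq X_k\leq1$. This bound gives
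$X\in C([0,\infty);H^s)$ for $s<0$.

By \eqref{smooth} and the monotonicity of the tail energies,
\[
X_k^K(t)\lesssim\frac{1}{N_k^\alpha\min\{t,1\}},\qquad t>0,
\]
and $X$ inherits this bound. It follows that $X\in C((0,\infty);H^s)$ for
$s<\alpha$ and, by dominated convergence, that $\|X(t)\|_{\ell^2}=1$ for $t>0$.
Since $X_k'\leq N_k^\alpha$, we also obtain \eqref{pulse} for $0<t\leq1$.
Lemma~\ref{l:local} with $b=1$, $N=t^{-1/\alpha}$ and $p=q=\alpha$ now gives
\eqref{rate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
With $X$ from Theorem~\ref{th:inv}, set $Y(t)=-X(T-t)$ for $0\leq t\leq T$ and
$Y(t)=0$ for $t>T$. The right side of \eqref{O} is homogeneous of degree two,
so $Y$ solves \eqref{O} on both intervals. Since $X(0)=0$, the equation gives
$X_k'(0)=0$, so each $Y_k$ is $C^1$ across $t=T$. The remaining assertions are
those of Theorem~\ref{th:inv} with time reversed.
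\end{proof}

\end{document}
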